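\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Poi}{\mathrm{Poisson}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{The Detection Boundary for a Small Community\\ in a Random Graph of Bounded Mean Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study testing whether an Erd\H{o}s--R\'enyi graph with $N$ vertices and mean degree $\lambda_0$ hides a community of $N^{\kappa+o(1)}$ vertices, $\kappa<1/2$, with internal mean degree $\lambda_1$. For fixed $\lambda_0<\rme$, Verzelen and Arias-Castro (2015) obtained upper and lower bounds on the critical value of $\lambda_1$ and left its computation as an open problem. This work solves that problem. For $\lambda_1\le1$, the boundary lies where the likelihood ratio between two Galton--Watson trees loses its moment of order $1/(1-\kappa)$. We give explicit two-sided approximations that converge to the boundary, and we find the exact limit of the minimax risk below it. The approach is to treat the neighborhoods of the vertices as data streams, a sparse fraction of which are anomalous. A discrete mixture of products over these streams gives an anytime-valid test. It attains the boundary throughout the range $\lambda_1\le1$ without knowledge of $\kappa$ or $\lambda_1$, and it stops after exploring a vanishing fraction of the graph.
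\end{abstract}

\section{Introduction}\label{sec:intro}

A network may be anomalous because a small group of its members interact unusually often. Before trying to locate such a group, one would like to know whether there is any evidence that it exists. This question is delicate when each member has only a few contacts. The group then need not contain any dense subgraph. It may split into many small trees, and trees of the same shapes also occur by chance elsewhere in the network.

We use the model of \cite{AV14,VA15}. A graph $G$ on $[N]:=\{1,\dots,N\}$ is observed, and its edges are independent. Under $\PP_0$, every edge has probability $p_0$. For $S\subset[N]$, under $\PP_S$, the edges inside $S$ have probability $p_1$ and the others have probability $p_0$. The hypotheses are
\begin{equation}\label{eq:hyp}
\mathcal H_0: G\sim\PP_0\qquad\text{and}\qquad
\mathcal H_1: G\sim\PP_S\text{ for some $S$ with }|S|=n .
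\end{equation}
Throughout, we work in the \emph{Poisson regime}: $\lambda_0,\lambda_1>0$ are fixed and, as $N\to\infty$,
\begin{equation}\label{eq:regime}
p_0=\frac{\lambda_0}{N},\qquad p_1=\frac{\lambda_1}{n},\qquad n\to\infty,\qquad
\frac{\ln n}{\ln N}\to\kappa\in[0,1/2).
\end{equation}
The fraction of anomalous vertices is $\varepsilon:=n/N=N^{-\beta+o(1)}$, where $\beta:=1-\kappa\in(1/2,1]$. The minimax risk, over possibly randomized tests $\varphi$, is
\[
\mathcal R_N:=\inf_\varphi\Big(\PP_0\{\varphi=1\}+\max_{|S|=n}\PP_S\{\varphi=0\}\Big).
\]
We say that detection is possible if $\mathcal R_N\to0$. For $\kappa>1/2$, counting edges achieves this for every $\lambda_1>0$, which is why \eqref{eq:regime} leaves that case out.

\paragraph*{Informal summary of contributions} There are three contributions; Section~\ref{sec:summary} states them precisely.
\begin{enumerate}
\item The detection boundary: we determine the critical value of $\lambda_1$ for all $\lambda_0$ and $\kappa$ in \eqref{eq:regime}, together with the limit of $\mathcal R_N$ on both sides of it.
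\item A way to evaluate it: the critical value is enclosed, to any precision, by solving an explicit equation in one unknown.
\item An adaptive test: one sequential test, which is given $\lambda_0$ but not $n$ or $\lambda_1$, succeeds for all $\lambda_1\le1$ above the boundary.
\end{enumerate}

\subsection{Preliminaries and related work}\label{sec:related}

\subsubsection{Detection of a community}

Arias-Castro and Verzelen studied \eqref{eq:hyp} for dense graphs in \cite{AV14} and for sparse graphs in \cite{VA15}. The second article is the closest earlier work. In the Poisson regime, it shows that a scan over subgraphs detects the community if $\lambda_1>1$, and that detection is impossible if $\lambda_1<\min\{1,\sqrt{\lambda_0/\rme}\}$. This settles the case $\lambda_0\ge\rme$.

For $\lambda_0<\rme$, the same article shows that detection is possible for some $\lambda_1<1$, by means of the largest component or the number of subtrees of a given size. It also refines the impossibility result with a truncated second moment. The resulting bounds do not match, and the authors pose the computation of the critical $\lambda_1$, as a function of $\lambda_0$ and $\kappa$, as an open problem. We are not aware of a later solution.

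Massouli\'e, Stephan and Towsley \cite{MST19} treat the related problem of a single planted tree of known shape. Likelihood ratios on two-type branching processes, which we also use, underlie belief propagation for \emph{recovering} a community \cite{Mon15,HWX18}. Limiting likelihood ratios that factor over short cycles are familiar from small subgraph conditioning \cite{Jan95,MNS15}.

\subsubsection{Sparse mixtures and anytime-valid tests}

In sparse mixture detection, each of many independent observations is anomalous with a small probability \cite{Ing97,DJ04}. The detection boundary is then governed by the tail of the likelihood ratio of one observation \cite{CW14}.

P\'erez-Ortiz, Castro and Stoepker \cite{PCS25} study a sequential version with Gaussian data streams. Their test multiplies, over the streams, factors of the form $1-w+wM_i$, where $M_i$ is the likelihood ratio of stream $i$ and $w$ is a guess of the sparsity. It then averages these products over a finite grid of parameters, an instance of the method of mixtures \cite{Rob70}. Above the boundary, the logarithm of the best product grows polynomially in the number of streams, so the logarithmic cost of the grid is negligible. We take this construction, and the view of the data as sparsely contaminated streams, from their work.

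Recall that a test supermartingale is a nonnegative $\PP_0$-supermartingale $(E_k)$ with $E_0=1$. Ville's inequality \cite{Vil39} states that $\PP_0\{\sup_kE_k\ge1/\alpha\}\le\alpha$. Hence rejecting as soon as $E_k\ge1/\alpha$ has level $\alpha$ however long the process is monitored. Such a test is called anytime valid.

\subsection{Neighborhoods as data streams}\label{sec:framework}

Under $\PP_0$, the neighborhood of a vertex resembles a Galton--Watson tree $\cT$ with $\Poi(\lambda_0)$ offspring. We call its law $\QQ_0$. Under $\PP_S$, the neighborhood of a vertex of $S$ resembles the following tree. The root is marked. Every vertex has $\Poi(\lambda_0)$ unmarked children, and every marked vertex also has $\Poi(\lambda_1)$ marked children. Children are listed in uniformly random order, and the marks are then erased. We call the resulting law $\QQ^\star$.

For $a>0$ and a rooted tree $t$, let
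\begin{equation}\label{eq:Z}
Z_a(t):=\sum_{C}a^{e(C)},
\end{equation}
where $C$ ranges over the finite subtrees of $t$ that contain the root and $e(C)$ is the number of edges of $C$. If $t_1,\dots,t_j$ are the trees rooted at the children of the root, then
\begin{equation}\label{eq:rec}
Z_a(t)=\prod_{i\le j}\{1+aZ_a(t_i)\}.
\end{equation}
We write $Z_a:=Z_a(\cT)$ for $\cT\sim\QQ_0$. The next lemma, proved in Section~\ref{pf:lr}, identifies the likelihood ratio of one stream.

\begin{lemma}\label{lem:lr}
Let $\lambda_1\in(0,1]$ and $a^\star:=\lambda_1\rme^{-\lambda_1}/\lambda_0$. Then $\EE[Z_{a^\star}]=\rme^{\lambda_1}$ and $\mathrm d\QQ^\star/\mathrm d\QQ_0=\rme^{-\lambda_1}Z_{a^\star}$.
\end{lemma}

The following heuristic suggests the answer. Suppose that $\QQ_0\{Z_{a^\star}>z\}$ decays like $z^{-\theta}$ with $\theta<2$. Among $N$ independent streams contaminated at rate $\varepsilon$, the informative ones are those whose likelihood ratio exceeds $1/\varepsilon$. There are about $N\varepsilon^\theta=N^{1-\beta\theta}$ of them. One thus expects a transition when the moment of order $1/\beta$ becomes infinite.

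\begin{definition}[Detection boundary]\label{def:boundary}
For $s\in[1,2]$, let $a_c(s):=\sup\{a>0:\EE[Z_a^s]<\infty\}$. We define $\lambda_c=\lambda_c(\lambda_0,\kappa)$ as the solution in $(0,1]$ of
\begin{equation}\label{eq:boundary}
\lambda_c\,\rme^{-\lambda_c}=\lambda_0\,a_c\Big(\frac1{1-\kappa}\Big).
\end{equation}
\end{definition}

The solution exists and is unique because $0<\lambda_0a_c(s)\le1/\rme$; see Proposition~\ref{prop:enclosure}.

\subsection{Summary of the main results}\label{sec:summary}

\begin{enumerate}
\item Theorem~\ref{thm:main} shows that $\mathcal R_N\to0$ if $\lambda_1>\lambda_c$, and that $\mathcal R_N$ has an explicit limit in $(0,1)$ if $\lambda_1<\lambda_c$.
\item Proposition~\ref{prop:enclosure} locates $a_c(s)$ within $O(1/d)$ using only $d$ generations of $\cT$.
\item Theorem~\ref{thm:adaptive} shows that, for $\lambda_c<\lambda_1\le1$, a mixture test supermartingale rejects after exploring $N^\gamma$ neighborhoods for some $\gamma<1$.
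\end{enumerate}

\subsection{Notation}

\paragraph*{Trees} Galton--Watson trees are plane trees, that is, children are ordered. We write $\cT_d$ for $\cT$ cut at depth $d$, and we set $Z_{a,d}:=Z_a(\cT_d)$. Thus $Z_{a,0}=1$ and $Z_{a,d}\uparrow Z_a$. We write $x_d(a,s):=\EE[Z_{a,d}^s]$, and $|T|$ for the number of vertices of a tree $T$.

\paragraph*{Asymptotic notation} Unless stated otherwise, limits are taken as $N\to\infty$, and constants may depend on the fixed parameters. ``With high probability'' means with probability tending to one. We use
\[
m:=\lceil\ln^2N\rceil\qquad\text{and}\qquad D:=\lceil\sqrt{\ln N}\,\rceil .
\]

\subsection{Outline}

Section~\ref{sec:results} states the results, Section~\ref{sec:discussion} discusses their limitations, and Appendix~\ref{app:proofs} contains the proofs.

\section{Results}\label{sec:results}

Section~\ref{sec:oracle} concerns tests that may depend on all the parameters. Section~\ref{sec:evaluate} explains how to evaluate the boundary. Section~\ref{sec:adaptive} constructs the adaptive test.

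\subsection{The minimax risk}\label{sec:oracle}

Below the boundary, some information about the community remains in the short cycles of $G$. To describe it, let $\mathcal C$ be the following random graph. For each $k\ge3$, independently, take $\Poi(\lambda_0^k/(2k))$ disjoint cycles of length $k$. At each vertex $v$ of each cycle, root an independent tree $\cT^v\sim\QQ_0$. For $\lambda_1<1$, let $\zeta:=\sum_{k\ge3}\lambda_1^k/(2k)$ and
\begin{equation}\label{eq:L}
\mathcal L:=\rme^{-\zeta}\prod_{\text{cycles $c$ of }\mathcal C}\Big\{1+\prod_{v\in c}a^\star Z_{a^\star}(\cT^v)\Big\}.
\end{equation}
By Lemma~\ref{lem:lr}, $\EE[\mathcal L]=1$. Since $\mathcal L$ is nonconstant and at least $\rme^{-\zeta}$, we have $\rme^{-\zeta}\le\EE[\min\{1,\mathcal L\}]<1$. The main theorem is proved in Section~\ref{pf:main}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:regime}, and let $\lambda_c$ be given by \eqref{eq:boundary}. Then
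\[
\mathcal R_N\to
\begin{cases}
\EE[\min\{1,\mathcal L\}]\in(0,1)&\text{ if }\lambda_1<\lambda_c;\\
0&\text{ if }\lambda_1>\lambda_c .
\end{cases}
\]
\end{theorem}

Thus $\lambda_c$ is the critical value asked for in \cite{VA15}. Notice that $\mathcal L$ does not depend on $\kappa$. For fixed $\lambda_0$ and $\lambda_1<1$, enlarging the community has no effect on the limiting risk until the boundary is crossed, and then the risk drops to zero.

The heuristic of Section~\ref{sec:framework} is not a proof of impossibility. The $N$ neighborhoods overlap, and the trees that matter have order $\ln N$ vertices. At that scale $G$ is no longer tree-like when $\lambda_0>1$. Moreover, $Z_{a^\star}$ has infinite variance in the range $\lambda_1>\sqrt{\lambda_0/\rme}$, which contains the cases left open. The proof removes the planted trees one at a time. It bounds the cost of each removal by a fractional moment, for which Jensen's inequality allows the cycles to be averaged out.

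\subsection{Evaluating the boundary}\label{sec:evaluate}

Definition~\ref{def:boundary} involves an infinite tree. The next result, proved in Section~\ref{pf:enclosure}, replaces it by finitely many generations, with an explicit error.

\begin{proposition}\label{prop:enclosure}
For $s\in[1,2]$ and $d\ge1$, let $a_d=a_d(s)$ be the unique positive solution of
\[
\lambda_0\,a^s\,x_d(a,s)=1,
\]
and let $\eta_d:=\lambda_0^{1/s}\{(1+sa_d)^{1/s}-1\}$. Then $\eta_d\in(0,1]$ and
\begin{equation}\label{eq:enclosure}
a_d\,\eta_d^{1/d}\le a_c(s)\le a_d .
\end{equation}
Moreover, $\sup_{s\in[1,2]}|a_d(s)-a_c(s)|=O(1/d)$ as $d\to\infty$. The function $a_c$ is positive, continuous and nonincreasing on $[1,2]$, and $a_c(1)=1/(\rme\lambda_0)$.
\end{proposition}

At the ends of the parameter range, the boundary has a closed form. The following corollary is proved in the same section.

\begin{corollary}\label{cor:ends}
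The function $\kappa\mapsto\lambda_c(\lambda_0,\kappa)$ is continuous and nonincreasing. It equals $1$ at $\kappa=0$ and tends to $\min\{1,\sqrt{\lambda_0/\rme}\}$ as $\kappa\uparrow1/2$. Furthermore,
\[
\lambda_c\ge\min\{1,\lambda_0^\kappa\rme^{\kappa-1}\}\qquad\text{and}\qquad
\lambda_c\rme^{-\lambda_c}\le\lambda_0^\kappa\rme^{\kappa-1}.
\]
In particular, for $\kappa>0$, $\lambda_c\sim\lambda_0^\kappa\rme^{\kappa-1}$ as $\lambda_0\to0$.
\end{corollary}

For $\lambda_0\ge\rme$, this gives $\lambda_c=1$, in agreement with \cite{VA15}.

\subsection{An adaptive test}\label{sec:adaptive}

\paragraph*{Extracting the streams} Let $K:=\lfloor N/m^2\rfloor$. Initially, all vertices are \emph{unused}. For $i=1,\dots,K$, choose a root uniformly among the unused vertices and declare it used. Grow a tree $T_i$ from it by processing the vertices of depth less than $D$ in breadth-first order. To process a vertex, reveal its edges to the unused vertices. If adding these neighbors would bring the tree above $m$ vertices, abort stream $i$ and leave them unused. Otherwise, declare them used and make them its children, in uniformly random order.

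Each stream uses at most $m$ vertices, and no pair of vertices is examined twice.

\paragraph*{Mixing over a grid} The trees $T_i$ are only approximately Galton--Watson. For this reason, we use powers of the likelihood ratio from Lemma~\ref{lem:lr}, which make the product insensitive to constant factors in the normalization. Let
\[
M_i(a,s):=\frac{Z_a(T_i)^s}{\rme^{\lambda_0}\,x_D(a,s)},
\]
with $M_i(a,s):=0$ if stream $i$ is aborted.

\begin{definition}[Adaptive test supermartingale]
Let $\mathbf\Pi$ be the uniform distribution on the grid
\[
\mathcal G:=\Big\{(w,a,s)=\Big(2^{-j_1},\ \frac{j_2}{\lambda_0m},\ 1+\frac{j_3-1}{m}\Big):j_1,j_2,j_3\in[m]\Big\}.
\]
For $0\le k\le K$, let
\[
E_k(\mathbf\Pi):=\frac1{|\mathcal G|}\sum_{(w,a,s)\in\mathcal G}\ \prod_{i\le k}\{1-w+wM_i(a,s)\}.
\]
\end{definition}

This process involves neither $n$ nor $\lambda_1$. The constants $x_D(a,s)$ do not depend on the data. Given these constants and the tree $T_k$, an update takes a number of operations that is polylogarithmic in $N$. The following guarantee is proved in Section~\ref{pf:adaptive}.

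\begin{theorem}\label{thm:adaptive}
\leavevmode
\begin{enumerate}
\item The process $(E_k(\mathbf\Pi))_{0\le k\le K}$ is a test supermartingale.
\item Assume \eqref{eq:regime} and $\lambda_c<\lambda_1\le1$. Let $\theta:=\sup\{s\ge1:\EE[Z_{a^\star}^s]<\infty\}$. Then $\beta\theta<1$. For every $\gamma\in(\beta\theta,1)$ there is $\delta>0$ such that, with $k=\lfloor N^\gamma\rfloor$,
\[
\min_{|S|=n}\PP_S\{\ln E_k(\mathbf\Pi)\ge N^\delta\}\to1 .
\]
\end{enumerate}
\end{theorem}

Consequently, the test that rejects as soon as $E_k(\mathbf\Pi)\ge N$ has level $1/N$. For $\lambda_c<\lambda_1\le1$, with high probability it rejects after exploring at most $N^{\beta\theta+o(1)}$ vertices.

\section{Conclusion and Discussion}\label{sec:discussion}

We have determined the detection boundary for a community in the Poisson regime. For $\lambda_1<1$, the problem behaves like a sparse mixture whose observations are neighborhoods, and the boundary is set by the tail of their likelihood ratio. Some questions remain.

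\paragraph*{The critical case} Theorem~\ref{thm:main} says nothing about $\lambda_1=\lambda_c$. Our estimates lose factors $N^{o(1)}$, so this case would require finer information on the tail of $Z_{a^\star}$.

\paragraph*{Closed forms} We have no elementary formula for $a_c(s)$ when $1<s<2$. The recursion \eqref{eq:rec} closes on the moments only when $s$ is an integer. Proposition~\ref{prop:enclosure} takes the place of such a formula.

\paragraph*{The sequential test} Theorem~\ref{thm:adaptive} bounds the stopping time from above. We do not claim that the exponent $\beta\theta$ is optimal among all ways of exploring the graph. The test assumes that $\lambda_0$ is known, and its tuning constants were chosen for the proofs rather than for graphs of moderate size.

\appendix
\section{Proofs}\label{app:proofs}

Section~\ref{pf:facts} lists the classical results that we use. Sections~\ref{pf:lr} and~\ref{pf:enclosure} concern Galton--Watson trees only. Section~\ref{pf:main} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:adaptive} and from Proposition~\ref{prop:counts}, the main technical estimate. These two results are proved, independently of Theorem~\ref{thm:main}, in Sections~\ref{pf:adaptive} and~\ref{pf:counts}.

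\subsection{Classical facts}\label{pf:facts}

We write $\mathbf G(n,q)$ for the Erd\H{o}s--R\'enyi graph and $\TV$ for total variation distance.
\begin{description}
\item[(F1)] A Galton--Watson tree with $\Poi(\lambda)$ offspring, $\lambda\le1$, is finite. It has $k$ vertices with probability $(\lambda k)^{k-1}\rme^{-\lambda k}/k!$. Given its size, its shape is that of a uniform rooted labelled tree \cite{Ald91}.
\item[(F2)] Let $nq\to\lambda$. If $\lambda<1$, then with high probability every component of $\mathbf G(n,q)$ has $O(\ln n)$ vertices and at most one cycle. The total size of the unicyclic components is bounded in probability, and the probability that there is no cycle tends to $\exp\{-\sum_{k\ge3}\lambda^k/(2k)\}$. If $\lambda>1$, there is $\delta>0$ such that, with high probability, the largest component has at least $1+\delta$ times as many edges as vertices \cite{ER60,JLR00}.
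\item[(F3)] For fixed $r$, the subgraph of $\mathbf G(N,\lambda_0/N)$ within distance $r$ of the cycles of length at most $r$ converges in law, up to isomorphism, to the corresponding subgraph of $\mathcal C$ \cite{Lyn92}.
\end{description}

\subsection{Proof of Lemma~\ref{lem:lr}}\label{pf:lr}

By \eqref{eq:rec} and the Poisson generating function, for all $a>0$ and $s\ge1$,
\begin{equation}\label{eq:moments}
x_{d+1}(a,s)=\exp\big\{\lambda_0\big(\EE[(1+aZ_{a,d})^s]-1\big)\big\},\qquad x_0(a,s)=1 .
\end{equation}
For $s=1$, this is the iteration of $x\mapsto\rme^{\lambda_0ax}$. The iterates increase to the smallest fixed point, and a fixed point exists if and only if $\lambda_0a\le1/\rme$. Hence $a_c(1)=1/(\rme\lambda_0)$. For $a=a^\star$, the smallest fixed point is $\rme^{\lambda_1}$, and the derivative of the map is at most $\lambda_1$ on $[1,\rme^{\lambda_1}]$. Therefore
\begin{equation}\label{eq:mean}
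\EE[Z_{a^\star}]=\rme^{\lambda_1}\qquad\text{and}\qquad
\EE[Z_{a^\star}-Z_{a^\star,d}]\le\rme^{\lambda_1}\lambda_1^d .
\end{equation}

Under $\QQ^\star$, the root has $\Poi(\lambda_0+\lambda_1)$ children, each marked independently with probability $\lambda_1/(\lambda_0+\lambda_1)$. So, if $t$ has height at most $d$ and its root has subtrees $t_1,\dots,t_j$,
\[
\QQ^\star\{\cT_d=t\}=\frac{\rme^{-\lambda_0-\lambda_1}}{j!}\prod_{i\le j}\big(\lambda_0\QQ_0\{\cT_{d-1}=t_i\}+\lambda_1\QQ^\star\{\cT_{d-1}=t_i\}\big).
\]
The likelihood ratio $R_d$ of the first $d$ generations thus satisfies $R_0=1$ and
\[
\rme^{\lambda_1}R_d(t)=\prod_{i\le j}\{1+a^\star\rme^{\lambda_1}R_{d-1}(t_i)\}.
\]
By \eqref{eq:rec} and \eqref{eq:mean}, $\EE[Z_{a^\star}\mid\cT_d]$ satisfies the same recursion as $\rme^{\lambda_1}R_d$, with the same initial value. Hence $\QQ^\star$ and $\rme^{-\lambda_1}Z_{a^\star}\cdot\QQ_0$ agree on $\sigma(\cT_d)$ for every $d$, and they are equal. \qed

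\subsection{Proofs of Proposition~\ref{prop:enclosure} and Corollary~\ref{cor:ends}}\label{pf:enclosure}

\begin{proof}[Proof of Proposition~\ref{prop:enclosure}]
By induction in \eqref{eq:moments}, all moments of $Z_{a,d}$ are finite. By dominated convergence, $x_d$ is continuous in $(a,s)$. The map $a\mapsto\lambda_0a^sx_d(a,s)$ increases strictly from $0$ to $\infty$, so $a_d(s)$ is well defined and continuous in $s$. Since $x_d\ge1$ and $(1+sa)^{1/s}\le1+a$, we have $0<\eta_d\le\lambda_0^{1/s}a_d\le1$.

\emph{Upper bound.} Write $x_j=x_j(a,s)$. The function $y\mapsto(1+y)^s-y^s$ is nondecreasing and $Z_{a,j}\ge Z_{a,j-1}$. Hence \eqref{eq:moments} gives $x_{j+1}/x_j\ge\exp\{\lambda_0a^s(x_j-x_{j-1})\}$, and so
\[
x_{j+1}-x_j\ge\lambda_0a^sx_j\,(x_j-x_{j-1})\qquad(j\ge1).
\]
All increments are positive because $x_1>x_0$. If $a\ge a_d$, then $\lambda_0a^sx_j\ge1$ for $j\ge d$. The increments then do not decrease from $d$ on, and $x_j\to\infty$. Thus $a_c(s)\le a_d$.

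\emph{Lower bound.} We weaken every $d$th level of the tree, as in the shifting technique of \cite{HM85}. Write $a=a_d$ and $\eta=\eta_d$, so that $a\|Z_{a,d}\|_s=\lambda_0^{-1/s}$. The level of an edge is the depth of its endpoint farther from the root. For $r\in[d]$, define $Z^{(r)}$ as in \eqref{eq:Z}, but with weight $a\eta$ for the edges whose level is congruent to $r$ modulo $d$. For every finite subtree $C$, some residue class contains at most $e(C)/d$ of its edges. Consequently,
\begin{equation}\label{eq:shift}
Z_{a\eta^{1/d}}\le\sum_{r\in[d]}Z^{(r)} .
\end{equation}

Suppose that $V\ge0$ satisfies $\|V\|_s\le\|Z_{a,d}\|_s$. Let $\nu\sim\Poi(\lambda_0)$, let $V_1,V_2,\dots$ be independent copies of $V$, and put $h:=\prod_{i\le\nu}(1+a\eta V_i)$ and $h':=(1+a)^\nu$. By Minkowski's inequality and the choice of $\eta$,
\[
\EE[h^s]\le\exp\big\{\lambda_0\big((1+\eta\lambda_0^{-1/s})^s-1\big)\big\}=\rme^{s\lambda_0a}=(\EE[h'])^s .
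\]
For constants $A,A'\ge0$, it follows that
\begin{equation}\label{eq:replace}
\|A+A'h\|_s\le A+A'\EE[h']\le\|A+A'h'\|_s .
\end{equation}
Now run the recursion \eqref{eq:rec} on $\cT_{r-1}$, starting from independent copies of $h$ at the vertices of depth $r-1$. Call the result $\Phi_r(V)$. Given $\cT_{r-1}$, it is affine in each starting value, with nonnegative coefficients. By \eqref{eq:replace}, replacing the copies of $h$ by copies of $h'$, one at a time, does not decrease its norm. This replacement yields $Z_{a,r}$. Therefore $\|\Phi_r(V)\|_s\le\|Z_{a,r}\|_s\le\|Z_{a,d}\|_s$.

The variable $Z^{(r)}$ cut at depth $r+jd$ has the law obtained from $V=1$ by applying $\Phi_d$ a total of $j$ times and then $\Phi_r$. By induction and monotone convergence, $\|Z^{(r)}\|_s\le\|Z_{a,d}\|_s$. With \eqref{eq:shift}, this proves \eqref{eq:enclosure}.

\emph{Remaining claims.} We have $a_d\ge a_c(s)\ge a_1\eta_1$, and $a_1\eta_1$ is positive and continuous on $[1,2]$. Hence $\eta_d$ is bounded away from zero uniformly in $d$ and $s$. Since $a_d\le\lambda_0^{-1/s}$, \eqref{eq:enclosure} gives the uniform rate $O(1/d)$, and $a_c$ is continuous as a uniform limit of continuous functions. It is nonincreasing because $Z_a\ge1$. The value $a_c(1)$ was found in Section~\ref{pf:lr}.
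\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
Continuity, monotonicity and the value at $\kappa=0$ follow from Proposition~\ref{prop:enclosure}. For $A\ge1$ and $A'>0$, the iterates of $x\mapsto A\rme^{A'x}$ started at $1$ are bounded if and only if $AA'\le1/\rme$. Let $a=\lambda\rme^{-\lambda}/\lambda_0$ with $\lambda\in(0,1]$. For $s\in[1,2]$ and $y\ge0$, we have $y^s\le(1+y)^s-1\le sy+y^s$. By \eqref{eq:moments} and \eqref{eq:mean},
\[
\exp\{\lambda_0a^sx_d\}\le x_{d+1}\le\exp\{s\lambda+\lambda_0a^sx_d\}.
\]
So $\lambda_0a^s\le1/\rme$ is necessary for $\EE[Z_a^s]<\infty$, and $\lambda_0(\lambda/\lambda_0)^s\le1/\rme$ is sufficient. With $s=1/(1-\kappa)$, these are the two stated inequalities. For $s=2$, a finite limit $x$ of $x_d$ satisfies $x=\exp\{2\lambda+\lambda_0a^2x\}$, so the sufficient condition $\lambda^2\le\lambda_0/\rme$ is also necessary. Continuity of $a_c$ at $2$ gives the limit as $\kappa\uparrow1/2$.
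\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

Let $\bar\PP$ be the average of $\PP_S$ over all $S$ of size $n$. Any test can be symmetrized by relabelling the vertices at random, so $\mathcal R_N=1-\TV(\PP_0,\bar\PP)$. Put $q:=(p_1-p_0)/(1-p_0)$, so that $nq\to\lambda_1$. A sample from $\bar\PP$ is the union of $G_0\sim\PP_0$ with an independent $H\sim\mathbf G(n,q)$, placed in $[N]$ by a uniform injection. Let $U$ be the union of the components of $H$ that contain a cycle. Let $\PP'$ be the law obtained when only $U$ is added to $G_0$.

The case $\lambda_1<\lambda_c$ follows from two lemmas.

\begin{lemma}\label{lem:trees}
If $\lambda_1<\lambda_c$, then $\TV(\bar\PP,\PP')\to0$.
\end{lemma}

\begin{lemma}\label{lem:cycles}
If $\lambda_1<1$, then $1-\TV(\PP_0,\PP')\to\EE[\min\{1,\mathcal L\}]$.
\end{lemma}

The case $\lambda_c<\lambda_1\le1$ follows from Theorem~\ref{thm:adaptive} and Ville's inequality. The case $\lambda_1>1$ is due to \cite{VA15}, and we recall a short argument. By (F2), under $\PP_S$, with high probability some set of $k\le n$ vertices spans at least $(1+\delta)k$ edges. Under $\PP_0$, this event has probability at most
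\[
\sum_{k=1}^n\Big(\frac{\rme N}k\Big)^k(\rme kp_0)^{(1+\delta)k}\le\sum_{k\ge1}\{O(\varepsilon^\delta)\}^k\to0 .
\]
It remains to prove the two lemmas.

\subsubsection{Proof of Lemma~\ref{lem:trees}}

Write $a=a^\star$. Let $Y_k=Y_k(G)$ be $a^{k-1}$ times the number of subgraphs of $G$ that are trees on $k$ vertices. Uniformly in $k\le m$, its null mean is
\begin{equation}\label{eq:mu}
\mu_k=\binom Nkk^{k-2}(ap_0)^{k-1}=(1+o(1))\,N\,\frac{k^{k-2}(\lambda_0a)^{k-1}}{k!}.
\end{equation}
We use the following estimate, proved in Section~\ref{pf:counts}.

\begin{proposition}\label{prop:counts}
Let $\lambda_1<1$ and $s\in(1,2]$, and suppose that $\EE[Z_{a^\star}^s]<\infty$. Then
\[
\sum_{k=2}^m\EE_0|Y_k-\mu_k|\le N^{1/s+o(1)} .
\]
\end{proposition}

First, place the components of $H$ by \emph{independent} uniform injections. Conditionally on the images being disjoint, this is the original placement. So the law changes by at most $n^2/N\to0$ in total variation.

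Next, condition on $U$ and on the vertex sets of the components of $H$. The placed tree components are then independent, and one with $k$ vertices is uniform among the $k$-vertex trees in the complete graph on $[N]$. Adding one such tree to $G_0$ gives a law with density $Y_k/\mu_k$ with respect to $\PP_0$. Its distance from $\PP_0$ is
\[
\Delta_k:=\frac{\EE_0|Y_k-\mu_k|}{2\mu_k}.
\]
Taking the union with an independent graph does not increase total variation distance. We may therefore remove the tree components one at a time, at a cost of at most $\Delta_k$ for each one of size $k$. By (F2), with high probability no component has more than $m':=\min\{m,\sqrt n\}$ vertices. If $c_k$ is the expected number of tree components of size $k$, we obtain
\[
\TV(\bar\PP,\PP')\le\sum_{2\le k\le m'}c_k\Delta_k+o(1).
\]
Since $p_1-p_0\le q\le p_1$, we have $qk(n-k)\ge\lambda_1k-O(1)$ uniformly in $k\le m'$. Hence, by \eqref{eq:mu},
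\[
c_k\le\frac{n^k}{k!}\,k^{k-2}q^{k-1}\rme^{-qk(n-k)}=O(\varepsilon\mu_k).
\]
Finally, $\lambda_1<\lambda_c$ means that $\lambda_1<1$ and $a<a_c(1/\beta)$. By continuity of $a_c$, there is $s\in(1/\beta,2]$ with $\EE[Z_a^s]<\infty$. Proposition~\ref{prop:counts} gives $\sum_kc_k\Delta_k\le N^{-\beta+1/s+o(1)}\to0$. \qed

\subsubsection{Proof of Lemma~\ref{lem:cycles}}

For an unlabelled graph $u$, let $X_u$ be the number of its copies in $G$, with $X_\emptyset=1$. The density of $\PP'$ with respect to $\PP_0$ is
\[
L_N=\sum_u\PP\{U\cong u\}\,\frac{X_u}{\EE_0[X_u]},
\]
and $1-\TV(\PP_0,\PP')=\EE_0[\min\{1,L_N\}]$.

Let $\mathcal U_r$ be the finite set of graphs with at most $r$ vertices whose components are all unicyclic, including the empty graph. Let $u\in\mathcal U_r$ have $v$ vertices, and hence $v$ edges, and let $\mathrm{aut}(u)$ be its number of automorphisms. The event $U\cong u$ says that $H$ contains an isolated induced copy of $u$ and that the rest of $H$ is a forest. By (F2),
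\[
\PP\{U\cong u\}\to\frac{(\lambda_1\rme^{-\lambda_1})^v}{\mathrm{aut}(u)}\,\rme^{-\zeta},
\qquad\text{while}\qquad
\EE_0[X_u]\to\frac{\lambda_0^v}{\mathrm{aut}(u)} .
\]
Let $L_{N,r}$ be the part of $L_N$ with $u\in\mathcal U_r$. By (F3), it converges in law to
\[
\mathcal L_r:=\rme^{-\zeta}\sum_{u\in\mathcal U_r}(a^\star)^{e(u)}X_u(\mathcal C).
\]
Also, $\EE_0[L_N-L_{N,r}]=\PP\{U\notin\mathcal U_r\}$. By (F2), this tends to zero as $N\to\infty$ and then $r\to\infty$.

A finite subgraph of $\mathcal C$ with unicyclic components consists of a finite set of cycles and, at each of their vertices $v$, a finite rooted subtree of $\cT^v$. Hence $\mathcal L_r\uparrow\mathcal L$, by \eqref{eq:Z} and \eqref{eq:L}. The claim follows because $y\mapsto\min\{1,y\}$ is bounded and Lipschitz. \qed

\subsection{Proof of Proposition~\ref{prop:counts}}\label{pf:counts}

Write $a=a^\star$ and $B:=N^{1/s}$. In this section $G\sim\PP_0$, and $T$ ranges over the trees with at most $m$ vertices in the complete graph on $[N]$. Let $\mathcal S$ be a Galton--Watson tree with $\Poi(\lambda_1)$ offspring and root $o$. There are $\binom Nkk^{k-1}$ pairs $(T,u)$ with $u\in T$ and $|T|=k$. By (F1), for any nonnegative function $f$ of the shape of a rooted tree,
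\begin{equation}\label{eq:borel}
\sum_T(ap_0)^{e(T)}\sum_{u\in T}f(T,u)\le N\rme^{\lambda_1}\EE[f(\mathcal S,o)].
\end{equation}

\paragraph*{Step 1: size biasing} We use the size-bias coupling from Stein's method \cite{GR96}. Let
\[
V_T:=\sum_ta^{e(t)},
\]
where the sum is over the trees $t\subset G\cup T$ that have at most $m$ vertices and share a vertex with $T$. Fix $k$, and let $g(y)$ be $(y-\mu_k)/B$ truncated to $[-1,1]$. Then $(y-\mu_k)g(y)\ge|y-\mu_k|-B$. The law of $G$ given $T\subset G$ is that of $G\cup T$, so
\[
\EE_0[(Y_k-\mu_k)g(Y_k)]=\sum_{|T|=k}(ap_0)^{k-1}\,\EE_0\big[g(Y_k(G\cup T))-g(Y_k(G))\big].
\]
Since $0\le Y_k(G\cup T)-Y_k(G)\le V_T$, summing over $k$ gives
\begin{equation}\label{eq:sizebias}
\sum_{k=2}^m\EE_0|Y_k-\mu_k|\le mB+\sum_T(ap_0)^{e(T)}\,\EE_0[\min\{2,V_T/B\}].
\end{equation}

\paragraph*{Step 2: averaging out the cycles} Fix $T$ and regard its vertices as discovered. Explore $G$ from them, breadth first, for $D$ generations. When a vertex is processed, examine only the pairs that join it to undiscovered vertices. The edges found, together with those of $T$, form a tree $F$. Call the vertices of generation $D$ the \emph{frontier}, and let $\mathcal F$ be the $\sigma$-field of the exploration. Given $\mathcal F$:
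\begin{itemize}
\item the pairs that are not edges of $F$ are present independently, each with probability at most $p_0$;
\item among the vertices of $F$, only those of the frontier can have neighbors outside $F$.
\end{itemize}
For a subtree $C$ of $F$, let $b(C)$ be its number of frontier vertices. Put
\[
W:=\sum_{C\subset F}a^{e(C)}\rme^{\lambda_1b(C)},
\]
where the sum is over all nonempty subtrees. We claim that
\begin{equation}\label{eq:cycles}
\EE_0[V_T\mid\mathcal F]\le\sum_{j\ge0}W^{j+1}\Big(\frac{m^2}{(1-\lambda_1)N}\Big)^j .
\end{equation}

To prove this, consider a tree $t$ that contributes to $V_T$ with positive conditional probability. Its contribution to the conditional mean is at most the product of a factor $a$ for each edge in $F$ and a factor $ap_0$ for each other edge. Let $C_0,\dots,C_j$ be the components of the graph formed by the vertices and edges common to $t$ and $F$.

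We rebuild $t$ as follows. Start from $C_0$. Repeatedly attach a remaining component that is nearest in $t$ to the part already built, together with the connecting path, and number the components in this order. By the choice of a nearest component, the interior vertices of the path lie outside $F$. None of its edges is in $F$. When all components are attached, the rest of $t$ consists of pendant trees whose nonroot vertices lie outside $F$. These can be rooted only at frontier vertices of the $C_i$ or at interior vertices of the paths.

We now sum over all such constructions, ignoring disjointness. By (F1), the pendant trees at a given vertex, including the trivial one, have total weight at most
\[
\sum_{r\ge0}\frac{N^r}{r!}(r+1)^{r-1}(ap_0)^r=\rme^{\lambda_1}.
\]
So each component, with its pendant trees, contributes a factor of at most $W$. The endpoints of each path can be chosen in at most $m^2$ ways. Given the endpoints, the path and its pendant trees contribute at most
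\[
\sum_{\ell\ge0}N^\ell(ap_0)^{\ell+1}\rme^{\lambda_1\ell}=ap_0\sum_{\ell\ge0}\lambda_1^\ell\le\frac1{(1-\lambda_1)N}.
\]
This proves \eqref{eq:cycles}.

Since $s>1$, we have $Bm^2/N\to0$. So, for large $N$, the right-hand side of \eqref{eq:cycles} is at most $2W$ whenever $W\le B$. Using the trivial bound $2$ when $W>B$, we conclude that
\begin{equation}\label{eq:VtoW}
\EE_0[\min\{2,V_T/B\}]\le2\,\EE_0[\min\{1,W/B\}].
\end{equation}

\paragraph*{Step 3: comparison with Galton--Watson trees} Each processed vertex has a binomial number of children, with at most $N$ trials. Hence $F$ can be embedded, preserving generations, in the tree obtained by rooting at each vertex of $T$ an independent Galton--Watson tree with $\mathrm{Binomial}(N,p_0)$ offspring, cut at depth $D$. Passing to this larger tree increases $W$.

The larger tree has expected size at most $m(D+1)\max\{1,\lambda_0\}^D=N^{o(1)}$. The binomial offspring law is within $\lambda_0^2/N$ of $\Poi(\lambda_0)$ in total variation. At an additive cost $N^{-1+o(1)}$ in \eqref{eq:VtoW}, we may thus assume that the attached trees are $\cT^v_D$, $v\in T$, for independent $\cT^v\sim\QQ_0$.

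Put $h_v:=Z_a(\cT^v)$ and $\bar h_v:=\EE[h_v\mid\cT_D^v]$. Both are at least $1$. By \eqref{eq:mean}, $\bar h_v$ is the sum of $a^{e(C)}\rme^{\lambda_1b(C)}$ over the rooted subtrees $C$ of $\cT_D^v$. For $u\in T$ and $y=(y_v)_{v\in T}$, let
\[
Z(T,u;y):=\sum_{u\in C\subset T}a^{e(C)}\prod_{v\in C}y_v,
\]
where $C$ ranges over subtrees. Then $W\le\sum_{u\in T}Z(T,u;\bar h)+W'$, where $W'$ is the contribution of the subtrees that avoid $T$. Group the latter by their vertex nearest to $T$. Each group has mean $\rme^{\lambda_1}$, so $\EE[W']\le N^{o(1)}$. The function $x\mapsto\min\{1,x\}$ is subadditive and at most $x^{s-1}$. Therefore, uniformly in $T$,
\begin{equation}\label{eq:Wbound}
\EE_0[\min\{2,V_T/B\}]\le2B^{1-s}\sum_{u\in T}\EE[Z(T,u;\bar h)^{s-1}]+\frac{N^{o(1)}}B .
\end{equation}

Next, we replace $\bar h_v$ by $h_v$, one vertex at a time. As a function of one coordinate $y_v=y\ge1$, the quantity $Z(T,u;\cdot)^{s-1}$ has the form $\psi(y)=(A+A'y)^{s-1}$ with $A,A'\ge0$. Since $1<s\le2$, we have $0\le\psi'(y)\le\psi(1)$. Both $\bar h_v$ and $h_v$ are at least $Z_a(\cT^v_D)$, so \eqref{eq:mean} gives $\EE[(\bar h_v-h_v)_+]\le\rme^{\lambda_1}\lambda_1^D$. Hence
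\[
\EE[\psi(\bar h_v)]\le\EE[\psi(h_v)]+\psi(1)\rme^{\lambda_1}\lambda_1^D\le(1+\rme^{\lambda_1}\lambda_1^D)\,\EE[\psi(h_v)].
\]
There are at most $m$ replacements, and $m\lambda_1^D\to0$. So, for large $N$,
\begin{equation}\label{eq:lindeberg}
\EE[Z(T,u;\bar h)^{s-1}]\le2\,\EE[Z(T,u;h)^{s-1}].
\end{equation}

\paragraph*{Conclusion} Rooting an independent $\QQ_0$-tree at every vertex of $\mathcal S$ produces, up to the order of children, a tree with law $\QQ^\star$. The value of $Z_a$ on this tree is $Z(\mathcal S,o;h)$. By Lemma~\ref{lem:lr},
\[
\EE[Z(\mathcal S,o;h)^{s-1}]=\rme^{-\lambda_1}\EE[Z_a^s]<\infty .
\]
Insert \eqref{eq:Wbound} and \eqref{eq:lindeberg} in \eqref{eq:sizebias}, and use \eqref{eq:borel}. This gives
\[
\sum_{k=2}^m\EE_0|Y_k-\mu_k|\le mB+4NB^{1-s}\,\EE[Z_a^s]+\frac{N^{1+o(1)}}B .
\]
Since $NB^{1-s}=B$, and $N/B\le B$ for $s\le2$, the right-hand side is $N^{1/s+o(1)}$. \qed

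\subsection{Proof of Theorem~\ref{thm:adaptive}}\label{pf:adaptive}

\paragraph*{Validity} We use the filtration generated by the first $k$ explorations, $0\le k\le K$. Let $t$ be a plane tree with height at most $D$ and at most $m$ vertices. On the event $T_i=t$, suppose that a vertex with $j$ children in $t$ is processed when $N'$ vertices are unused. Then $N'-j\ge N-Km$. Under $\PP_0$, the conditional probability that this vertex gets $j$ children is
\[
\binom{N'}jp_0^j(1-p_0)^{N'-j}\le\frac{\lambda_0^j\rme^{-\lambda_0}}{j!}\,\rme^{\lambda_0Km/N}.
\]
At most $m$ vertices are processed, and $Km^2\le N$. So the conditional probability that $T_i=t$, given the earlier streams, is at most $\rme^{\lambda_0}\QQ_0\{\cT_D=t\}$. Hence $M_i(a,s)$ has conditional mean at most one. Each product in the definition of $E_k(\mathbf\Pi)$ is therefore a test supermartingale, and so is their average.

\paragraph*{Power} Assume that $\lambda_c<\lambda_1\le1$. Then $a^\star>a_c(1/\beta)$, which forces $\kappa>0$. By continuity, $a^\star>a_c(s)$ for some $s\in[1,1/\beta)$. Hence $1\le\theta<1/\beta$.

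We use two lemmas, proved below. The first provides small trees that carry much evidence. The second shows that the exploration finds them.

\begin{lemma}\label{lem:witness}
Let $\theta'>\theta$ and $c>0$. For large $N$, there is a set $\cW$ of plane trees, with height at most $D$ and at most $m$ vertices, such that
\[
\min_{t\in\cW}Z_{a^\star}(t)\ge N^{c-o(1)}\qquad\text{and}\qquad
\QQ^\star\{\cT_D\in\cW\}\ge N^{-c(\theta'-1)-o(1)} .
\]
\end{lemma}

\begin{lemma}\label{lem:explore}
Let $\kappa>0$, $\gamma\in(0,1)$ and $k=\lfloor N^\gamma\rfloor$. Let $\cW$ be a set of plane trees with height at most $D$ and at most $m$ vertices, and put $\pi:=\varepsilon\,\QQ^\star\{\cT_D\in\cW\}$. If $k\pi\to\infty$, then with $\PP_S$-probability tending to one, uniformly in $S$, at least $k\pi/4$ of the first $k$ streams produce a tree in $\cW$.
\end{lemma}

Fix $\gamma\in(\beta\theta,1)$. At $c=\gamma/\theta$, we have $\gamma-\beta-c(\theta-1)=\gamma/\theta-\beta>0$. So we can choose $c>\gamma/\theta$ and $\theta'>\theta$ such that
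\[
2\delta:=\gamma-\beta-c(\theta'-1)>0 .
\]
Choose also $s_1\in[1,\theta]$ with $cs_1>\gamma$ and $\EE[Z_{a^\star}^{s_1}]<\infty$; if $\theta=1$, take $s_1=1$. Let $\cW$ be the set from Lemma~\ref{lem:witness}. By Lemma~\ref{lem:explore}, with high probability the number $J$ of indices $i\le k$ with $T_i\in\cW$ is at least $N^{2\delta-o(1)}$.

Take the grid point $(w,a,s)$ whose coordinates are the largest ones not exceeding $1/k$, $a^\star$ and $s_1$. Then $w\ge1/(2k)$, $a/a^\star=1-O(1/m)$ and $s\to s_1$. By monotonicity, $x_D(a,s)\le\EE[Z_{a^\star}^{s_1}]$. For $t\in\cW$,
\[
Z_a(t)\ge(a/a^\star)^mZ_{a^\star}(t)\ge N^{c-o(1)} .
\]
So, for large $N$, each stream with $T_i\in\cW$ contributes a factor of at least $wM_i(a,s)\ge N^{cs_1-\gamma-o(1)}\ge\rme$. The other factors have product at least $(1-1/k)^k\ge1/4$. Keeping only this grid point, as in \cite{PCS25}, we obtain, with high probability,
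\[
\ln E_k(\mathbf\Pi)\ge J-\ln4-\ln|\mathcal G|\ge N^\delta .
\]
This proves the theorem. \qed

\subsubsection{Proof of Lemma~\ref{lem:witness}}

We glue together many copies of a fixed finite configuration. Write $a=a^\star$ and $\bar a:=\min\{a,1\}$. Let $\rho$ be the smaller of the $\Poi(\lambda_0)$ probabilities of $1$ and $2$.

The function $z\mapsto z^{\theta'}\QQ_0\{Z_a>z\}$ is unbounded, since otherwise all moments of order less than $\theta'$ would be finite. Choose $z$ such that $\QQ_0\{Z_a>z\}>\rho^{-1}(\bar a^2z)^{-\theta'}$. This forces $y:=\bar a^2z>1$. Since $Z_{a,d}\uparrow Z_a$, there are a depth $d$ and a finite set $\mathcal A$ of plane trees of height at most $d$ such that
\[
Z_a(t)>z\ \text{ for all }t\in\mathcal A,\qquad\text{and}\qquad
\QQ_0\{\cT_d\in\mathcal A\}\ge\rho^{-1}y^{-\theta'} .
\]
None of these objects depends on $N$.

Let $j:=\lceil c\ln N/\ln y\rceil$. For large $N$, we have $j\le2^{D-d}$. Fix a plane tree, the skeleton, with $\lceil j/2^i\rceil$ vertices at depth $D-d-i$ for $0\le i\le D-d$, in which every vertex of depth less than $D-d$ has one or two children. It has $j$ leaves, at most $j+D$ other vertices, and at most $2j+D$ edges. Let $\cW$ be the set of trees obtained by rooting an element of $\mathcal A$ at each leaf. These trees have height at most $D$ and $O(\ln N)$ vertices.

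Counting in \eqref{eq:Z} only the subtrees that contain the skeleton, we find for $t\in\cW$ that
\[
Z_a(t)\ge\bar a^{2j+D}z^j=\bar a^Dy^j\ge N^{c-o(1)} .
\]
By the branching property,
\[
\QQ_0\{\cT_D\in\cW\}\ge\rho^{j+D}(\rho^{-1}y^{-\theta'})^j=\rho^Dy^{-j\theta'}\ge N^{-c\theta'-o(1)} .
\]
Finally, Lemma~\ref{lem:lr} and $Z_a\ge Z_{a,D}$ give $\QQ^\star\{\cT_D=t\}\ge\rme^{-\lambda_1}Z_a(t)\,\QQ_0\{\cT_D=t\}$. Summing over $t\in\cW$ completes the proof. \qed

\subsubsection{Proof of Lemma~\ref{lem:explore}}

Fix $S$. A stream uses a vertex of $S$ only if its root is in $S$, or if one of its processed vertices outside $S$ has an unused neighbor in $S$. Given the past, this has probability at most $2\varepsilon+mnp_0=(2+\lambda_0m)\varepsilon$. So the first $k$ streams use at most $km(2+\lambda_0m)\varepsilon=nN^{\gamma-1+o(1)}$ vertices of $S$ in expectation. By Markov's inequality, with high probability they use at most $n/m^2$.

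Condition on a history before stream $i\le k$ in which at most $n/m^2$ vertices of $S$ have been used. Since $\kappa>0$, throughout stream $i$ there are $n(1-O(m^{-2}))$ unused vertices in $S$ and $N(1-O(m^{-2}))$ outside $S$. The root lies in $S$ with probability $(1+o(1))\varepsilon$. For $j_0+j_1\le m$, a processed vertex of $S$ has exactly $j_1$ unused neighbors in $S$ and $j_0$ outside $S$ with conditional probability
\[
\frac{\lambda_1^{j_1}\rme^{-\lambda_1}}{j_1!}\,\frac{\lambda_0^{j_0}\rme^{-\lambda_0}}{j_0!}\,
\exp\Big\{O\Big(\frac{1+j_0+j_1}{m^2}\Big)\Big\}.
\]
Likewise, a processed vertex outside $S$ has no unused neighbor in $S$ and $j_0$ outside $S$ with conditional probability $(\lambda_0^{j_0}\rme^{-\lambda_0}/j_0!)\exp\{O((1+j_0)/m^2)\}$. Children are ordered uniformly at random, as in the definition of $\QQ^\star$.

Now take $t\in\cW$ and a rooted subtree of $t$, whose vertices we regard as marked. Multiply the above expressions over the vertices of $t$ of depth less than $D$. The errors in the exponents add up to $O(1/m)$. So the probability that $T_i=t$, with exactly the marked vertices in $S$, is $(1+o(1))\varepsilon$ times the probability of this marked tree in the construction of $\QQ^\star$, uniformly. Summing over the markings and over $t$ shows that $T_i\in\cW$ with conditional probability at least $\pi/2$ for large $N$.

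Consequently, the number of $i\le k$ with $T_i\in\cW$ can be coupled to be at least a $\mathrm{Binomial}(k,\pi/2)$ variable, outside an event of vanishing probability. Since $k\pi\to\infty$, Chebyshev's inequality shows that this variable is at least $k\pi/4$ with high probability. No estimate depends on the choice of $S$. \qed

\end{document}
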